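\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Grow}{\mathtt{grow}}
\newcommand{\Label}{\mathtt{label}}

\title{\bf Fault-Tolerant Reachability Preservers for All Sources\\ in $\tO(n^{\omega})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-fault-tolerant reachability preserver for a source $s$ of a directed graph $G$ is a subgraph in which, after any $k$ edge or vertex failures, $s$ reaches the same vertices as in $G$. For every fixed $k$, we compute preservers with $\tO(n)$ edges for \emph{all} $n$ sources in $\tO(n^{\omega})$ total time, with high probability. This matches the time for transitive closure up to polylogarithmic factors. The previous bound for $k\ge 2$ was $\bigo(mn^2)$, where $m$ is the number of edges.

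On the way we obtain a deterministic $\tO(m)$-time algorithm for one source, where $\bigo(mn)$ was known, and a randomized $m^{1+o(1)}$-time algorithm for a subgraph with $\tO(n)$ edges that preserves all strongly connected components under $k$ failures. As an application, $\tO(n^\omega)$ preprocessing suffices to report a path between any two vertices that avoids a given edge or vertex, in time proportional to its length. This answers a question of Georgiadis, Graf, Italiano, Parotsidis and Uzna\'nski.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph (digraph) with $n$ vertices and $m$ edges. A subgraph $H$ is a \emph{$k$-preserver for the source $s$} if, for every set $F$ of at most $k$ failures, $s$ reaches the same vertices in $H\setminus F$ as in $G\setminus F$. It is a \emph{$k$-preserver of strong connectivity} if $H\setminus F$ and $G\setminus F$ always have the same strongly connected components (SCCs). Preservers play for digraphs the role that the sparse certificates of Nagamochi and Ibaraki~\cite{NI} play for undirected graphs: they contain the paths that avoid failures, and they determine the small cuts.

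Undirected certificates can be computed in linear time. The same holds for $1$-preservers for a source, by the theory of dominators~\cite{GT}. For larger $k$, Baswana, Choudhary and Roditty~\cite{BCR} proved that $2^kn$ edges suffice, but their construction takes $\bigo(2^kmn)$ time. Hoppenworth, Saranurak and Wang~\cite{HSW} proved that $\bigo(k4^kn\log n)$ edges suffice for strong connectivity. They asked for a construction in near-linear time, and noted that none is known even for one source.

For all sources together, these results give $\bigo(mn)$ time when $k=1$ and $\bigo(mn^2)$ time for fixed $k\geq 2$. In contrast, the transitive closure takes $\bigo(n^\omega)$ time, where $\omega$ is the exponent of matrix multiplication. Georgiadis et al.~\cite{GGIPU} computed all dominator trees in $\bigo(n^\omega\log n)$ time, which lets one \emph{test} for a path that avoids a failure. They asked whether such paths can be \emph{reported} after a similar amount of work.

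\paragraph{Our Results.}
We show that, for any fixed number of failures, preservers cost essentially as much as plain reachability. Throughout, $k$ is a constant, and $\tO(\cdot)$ hides a power of $\log n$ whose exponent depends on $k$. Failures may be edges, vertices, or both.

\begin{theorem}\label{thm:all}
There is a randomized algorithm that runs in $\tO(n^\omega)$ time and, with high probability, computes for every $s\in V$ a $k$-preserver for $s$ with $\tO(n)$ edges.
\end{theorem}

The proof builds on the next two results, which do not use fast matrix multiplication.

\begin{theorem}\label{thm:one}
A $k$-preserver with $\tO(n)$ edges for a given source can be computed deterministically in $\tO(m)$ time.
\end{theorem}

\begin{theorem}\label{thm:sc}
A $k$-preserver of strong connectivity with $\tO(n)$ edges can be computed with high probability in $\min\{m^{1+o(1)},\tO(m+n^{3/2})\}$ time.
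\end{theorem}

After the preprocessing of Theorem~\ref{thm:all}, a path between any two vertices that avoids one failure can be reported in time linear in its length. For any fixed number of failures, a surviving path, or any fixed number of disjoint surviving paths, can be reported in $\tO(n)$ time.

The speed has a price. Our preservers are larger than the best existential bounds by a polylogarithmic factor, and the exponent of the logarithm, which we have not optimized, is $2^{\bigo(k\log k)}$.

\paragraph{Related Work.}
Lokshtanov et al.~\cite{LMSZ} gave another construction for one source, based on important separators. The first subquadratic preservers of strong connectivity for general $k$ are due to Chakraborty and Choudhary~\cite{CC}. The construction in~\cite{HSW} runs in $\mathrm{poly}(2^kn)$ time. For $k=2$, Lee and Fan~\cite{LF} recently obtained the optimal $\bigo(n\log n)$ edges in $\tO(n^{(\omega+3)/2+\varepsilon})$ time.

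A parallel line of work concerns queries with numerical or yes/no answers. Van den Brand and Saranurak~\cite{BS} test reachability under multiple failures after $\bigo(n^\omega)$ preprocessing, and Akmal and Jin~\cite{AJ} compute all-pairs edge connectivity up to $k$ in $\tO(n^\omega)$ time. Both read their answers from the inverse of a random matrix, which does not supply paths. Choudhary~\cite{Cho} gave an optimal single-source oracle for two failures. Anand, Saranurak and Wang~\cite{ASW} test whether $G\setminus F$ is strongly connected, using almost linear space.

\paragraph{Our Techniques.}
Theorem~\ref{thm:one} is proved by induction on $k$. We take a search forest and delete one level of its heavy-path decomposition~\cite{ST}. For the right level this removes a failure, and only $k$ segments of the deleted paths are still needed. We do not know these segments, but we can build a few vertex orders in which their reachable parts come early. The same induction solves a dual problem: it lists, for each vertex, the terminals that can share with it the far side of a small cut.

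These lists yield a \emph{cover}: a collection of cells with small overlap, such that each SCC of each graph $G\setminus F$ lies in some cell and contains its center. Here we use a hierarchy of well-linked terminals, in the manner of~\cite{PT,HSW}. The distinction between a giant component and components behind small cuts comes from~\cite{HSW}.

For all sources, the cover lets each vertex choose its edges on its own, with no risk that the choices only support one another around a cycle. We then sparsify twice. A matrix product gives, for each sink, a sparse graph that is correct for the cuts closest to that sink. Running the listing algorithm on these graphs gives the edges needed by each source. The matrices are those of~\cite{CLL,AJ}, and the link between closest cuts and linear independence was used by Kratsch and Wahlstr\"om~\cite{KW}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:one}, \ref{sec:sc} and~\ref{sec:all} treat one source, strong connectivity, and all sources, under edge failures. Section~\ref{sec:lower} gives a lower bound, Section~\ref{sec:vertex} adds vertex failures, and Section~\ref{sec:app} contains the applications.

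\section{Preliminaries}\label{sec:prelim}

Digraphs have no parallel edges, and we assume $m\ge n$. An edge $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. For $A\subseteq V$ and an edge set $F$, let $\Out_G(A,F)$ be the set of vertices reachable from $A$ in $G\setminus F$, and let $\In_G(A,F)$ be the set of vertices that reach $A$ there. Both contain $A$. Logarithms and failure probabilities always refer to the size $n$ of the input graph. We let $\omega\geq 2$ be any constant such that $n\times n$ integer matrices can be multiplied with $\bigo(n^\omega)$ arithmetic operations.

\paragraph{Selectors.}
A family of subsets of a ground set is an \emph{$(x,y)$-selector} if, for all disjoint $X,Y$ with $|X|\le x$ and $|Y|\le y$, some member contains $X$ and is disjoint from $Y$. The following construction is standard.

\begin{lemma}
For constant $x$ and $y=\tO(1)$, an $(x,y)$-selector on $\{1,\dots,n\}$ with $\tO(1)$ members can be computed in $\tO(n)$ time.
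\end{lemma}
\begin{proof}
For each of the first $xy\lceil\log_2n\rceil+1$ primes $p$, take all unions of at most $x$ residue classes modulo $p$. The product of $|a-b|$ over $a\in X$ and $b\in Y$ is at most $n^{xy}$, so one of these primes divides none of its factors.
\end{proof}

\paragraph{Levels and segments.}
Let $T$ be a forest whose edges point away from the roots. For each non-leaf, one edge to a child with a largest subtree is \emph{heavy}. All other edges are \emph{light}. The \emph{level} of a vertex is the number of light edges on its path from the root, which is at most $\log_2 n$. The vertices of level $\ell$ form disjoint paths of heavy edges, the \emph{level-$\ell$ paths}. Let $E_\ell$ be the set of edges of $T$ whose head has level $\ell$.

Let $F_T$ be a set of at most $k$ edges of $T$. A vertex is \emph{shadowed} if its path from the root uses an edge of $F_T$. If $F_T\neq\emptyset$, the \emph{critical level} is the least level $\ell$ of a head of an edge of $F_T$. Each such head of level $\ell$ starts a \emph{segment}. The segment follows the level-$\ell$ path downwards, and stops just before the next such head or at the end of the path. There are at most $k$ segments, and none contains an edge of $F_T$.

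\begin{lemma}\label{lem:segments}
Let $\ell$ be the critical level. Then:
\begin{enumerate}[(a)]
\item $E_\ell$ contains an edge of $F_T$;
\item a vertex of level $\ell$ is shadowed if and only if it lies on a segment;
\item every edge of $E_\ell\setminus F_T$ with a shadowed head is an edge of a segment.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) and the ``if'' direction of (b) hold by definition. A shadowed vertex $v$ of level $\ell$ descends from the head of an edge of $F_T$. That head has level at most $\ell$, hence exactly $\ell$, so it lies on the level-$\ell$ path of $v$. This proves (b). In (c), the head lies on a segment by (b). It is not the first vertex of the segment, since that vertex is entered in $T$ by an edge of $F_T$.
\end{proof}

\section{Preservers for a single source}\label{sec:one}

A \emph{sequence} is an ordered list of distinct vertices, not necessarily all of them. For a sequence $\sigma$ and $R\subseteq V$, let $\sigma[R]$ be the vertex set of the longest prefix of $\sigma$ that lies in $R$. For a family $\Sigma$ of sequences, let $\Sigma[R]=\bigcup_{\sigma\in\Sigma}\sigma[R]$. One may think of $R$ as the set reachable after the failures. It is unknown to the algorithm.

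\subsection{Two ways to build sequences}

\begin{lemma}\label{lem:tree}
Given a forest with an ordered list of trees, we can compute in $\tO(n)$ time a family $\Sigma$ of $\tO(1)$ sequences with the following property. Let $T$ consist of an initial part of the list of trees, and let $F_T$ be a set of at most $k$ edges of $T$. If $R$ contains all unshadowed vertices of $T$, then so does $\Sigma[R]$.
\end{lemma}
\begin{proof}
For each member $M$ of a $(k+1,k)$-selector on $V$, list the trees whose roots are in $M$, in the given order. Traverse each in preorder, visiting children in $M$ before children outside $M$.

Fix an unshadowed vertex $v$ of $T$, and put its root in a set $X$. Consider each head $u$ of an edge of $F_T$. It is neither $v$ nor an ancestor of $v$. If $u$ is in another tree, put the root of that tree in $Y$. If $u$ descends from $v$, do nothing. Otherwise, at the lowest common ancestor of $u$ and $v$, put the child towards $v$ in $X$ and the child towards $u$ in $Y$. The set $X$ lies on the root path of $v$ and $Y$ avoids it, so some $M$ contains $X$ and misses $Y$. In the sequence of $M$, the prefix ending at $v$ consists of unshadowed vertices of $T$.
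\end{proof}

\begin{lemma}\label{lem:spread}
Given sequences $L$ and $\sigma$, we can compute in $\tO(n)$ time a family $\Sigma$ of $\tO(1)$ sequences with the following property. Suppose that the vertices of $R$ form at most $k+1$ maximal intervals in $L$. Then every such interval that meets $\sigma[R]$ is contained in $\Sigma[R]$.
\end{lemma}
\begin{proof}
Identify the vertices of $L$ with their positions $1,2,\dots$, and fix $j\le\log_2n$. The \emph{window} of a position $p$ divisible by $2^j$ consists of the positions at distance less than $2^j$ from $p$. Its \emph{right arm} is $p,p+1,\dots$ and its \emph{left arm} is $p,p-1,\dots$, each up to the end of the window. Arms of the same direction are disjoint. Sort the windows by the first time $\sigma$ visits them, and discard those it never visits. For every $j$, both directions, and every member $M$ of a $(1,4k+4)$-selector on the positions, output the concatenation, in sorted order, of the arms with $p\in M$.

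Let $I$ be a maximal interval that meets $\sigma[R]$, and let $v\in I$. Let $p\in I$ be divisible by the largest possible power $2^j$. Neither of $p\pm2^j$ is in $I$, so the window of $p$ contains $I$. Hence this window, and all windows sorted before it, meet $\sigma[R]\subseteq R$. An earlier window that is not contained in $R$ contains an end of a maximal interval. There are at most $4k+4$ such windows, since a position lies in at most two windows. Choose $M$ that keeps $p$ and drops these, and choose the direction from $p$ to $v$. The prefix ending at $v$ then lies in $R$.
\end{proof}

\subsection{The recursion}

The procedure $\Grow_k(G,\sigma)$ returns a subgraph $H$ of $G$ and a family $\Sigma$ of sequences.

\begin{enumerate}
\item Scan $\sigma$. From each vertex not yet visited, search $G$ through unvisited vertices. Let $T$ be the resulting ordered forest. Let $\Sigma_0$ consist of $\sigma$ and the sequences that Lemma~\ref{lem:tree} gives for $T$.
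\item If $k>0$, do the following for each level $\ell$. Let $G_\ell=G\setminus E_\ell$, and let $L_\ell$ be the concatenation of the level-$\ell$ paths, tree by tree. Set $\Sigma_0^\ell=\Sigma_0$. For $i=0,\dots,k$:
\begin{itemize}
\item let $\Pi_i^\ell$ consist of $\Sigma_i^\ell$ and the outputs of Lemma~\ref{lem:spread} on $(L_\ell,\tau)$, for all $\tau\in\Sigma_i^\ell$;
\item let $\Sigma_{i+1}^\ell$ be the union of the families returned by $\Grow_{k-1}(G_\ell,\tau)$, for all $\tau\in\Pi_i^\ell$.
\end{itemize}
\item Return as $H$ the union of $T$ and all subgraphs returned by recursive calls. Return as $\Sigma$ the union of $\Sigma_0$ and all $\Sigma_i^\ell$.
\end{enumerate}

By induction on $k$, the procedure performs $\tO(1)$ searches and returns $\tO(1)$ sequences. Indeed, each of the $k+1$ rounds multiplies the number of sequences by $\tO(1)$, and the exponent $e_k$ of the logarithm satisfies $e_k\le(k+1)(e_{k-1}+\bigo(k))$. So the time is $\tO(m)$, and $H$ is a union of $\tO(1)$ forests.

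\begin{lemma}\label{lem:grow}
Let $(H,\Sigma)=\Grow_k(G,\sigma)$. If $F$ contains at most $k$ edges of $G$, and no edge of $H\setminus F$ leaves $R$, then $\Out_G(\sigma[R],F)\subseteq\Sigma[R]$.
\end{lemma}
\begin{proof}
We use induction on $k$. Call a tree of $T$, and its vertices, \emph{active} if its root is in $\sigma[R]$. The active trees come first, they contain $\sigma[R]$, and no edge of $G$ leaves their union. Intersecting $R$ with this union preserves the hypothesis and the set $\sigma[R]$. So we may assume that all vertices of $R$ are active.

Let $F_T$ be the set of edges of $F$ in active trees. Since $T\subseteq H$, all unshadowed active vertices are in $R$, and by Lemma~\ref{lem:tree} they are in $\Sigma_0[R]$. If $F_T=\emptyset$ we are done; this covers $k=0$.

Otherwise let $\ell$ be the critical level, which we drop from superscripts. For every segment $Q$, the set $Q\cap R$ is a suffix of $Q$, because the edges of $Q$ are in $H\setminus F$. By Lemma~\ref{lem:segments}(b), $R\cap L_\ell$ is therefore a prefix of $L_\ell$ with at most $k$ intervals removed, so Lemma~\ref{lem:spread} applies. Say that $Q$ is \emph{found at time $i$} if it meets $\Sigma_i[R]$. In that case $Q\cap R\subseteq\Pi_i[R]$.

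By Lemma~\ref{lem:segments}(a), $F$ contains at most $k-1$ edges of $G_\ell$. The induction hypothesis gives
\[
\Sigma_i[R]\subseteq\Pi_i[R]\subseteq W_i\subseteq\Sigma_{i+1}[R]\subseteq R,
\qquad\text{where } W_i=\Out_{G_\ell}(\Pi_i[R],F).
\]
So found segments stay found, and for some $i\le k$ the same segments are found at times $i$ and $i+1$. Fix this $i$. If $W_i$ meets a segment $Q$, then $Q$ is found at time $i$, and $W_i\cap Q$ is the suffix $Q\cap R$. Thus $W_i$ is left neither by an edge of a segment nor by an edge of $G_\ell\setminus F$.

Consider a path in $G\setminus F$ that starts in $\sigma[R]$, and take its last vertex in $\Sigma_0[R]\subseteq W_i$. All later vertices are active and shadowed. By Lemma~\ref{lem:segments}(c), every later edge belongs to $G_\ell\setminus F$ or to a segment. Hence the path ends in $W_i\subseteq\Sigma[R]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
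Run $\Grow_k(G,\sigma)$ with $\sigma=(s)$. For any $F$, apply Lemma~\ref{lem:grow} to $R=\Out_H(\{s\},F)$. It gives $\Out_G(\{s\},F)\subseteq R$.
\end{proof}

\section{Preservers of strong connectivity}\label{sec:sc}

\subsection{Listing the terminals behind a small cut}

\begin{lemma}\label{lem:lists}
Let $B\subseteq V$ and $q=\tO(1)$. In $\tO(m)$ time we can compute lists $L(v)\subseteq B$ of size $\tO(1)$, for all $v\in V$, with the following property. Suppose that $X\subseteq V$ is entered by at most $k$ edges and $|X\cap B|\le q$. If $b\in B$ reaches $v$ in $G[X]$, then $b\in L(v)$.
\end{lemma}
\begin{proof}
A \emph{labeling} is a partial map from $V$ to $B$. Fix $X$ and $b$ for the analysis. A labeling is \emph{pure} if every labeled vertex of $X$ has label $b$. For a family $\Lambda$ of labelings, let $[\Lambda]$ be the set of vertices of $X$ that are labeled in some pure member. To \emph{filter} a labeling, we make one copy for each member $M$ of a $(1,q+k)$-selector on $B$, and erase from that copy the labels outside $M$. If at most $q+k$ labels other than $b$ occur on $X$, then some copy is pure and retains all occurrences of $b$.

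We construct a procedure $\Label_k(G,\lambda)$ that returns a family $\Lambda$ of $\tO(1)$ labelings in $\tO(m)$ time, with this guarantee:
\begin{quote}
$(*)$ If at most $k$ edges of $G$ enter $X$ and $\lambda$ is pure, then $[\Lambda]$ contains every vertex reachable from $[\{\lambda\}]$ in $G[X]$.
\end{quote}
The lemma follows. We label each vertex of $B$ by itself, filter, apply $\Label_k$ to every copy, and let $L(v)$ collect all labels given to $v$.

\emph{The procedure.} Search $G$ from all labeled vertices at once, obtaining a forest $T$ in which they are the roots. Give each vertex of $T$ the label of its root, and filter to obtain $\Lambda_0$. If $k>0$, then for each level $\ell$ start from $\Lambda_0$ and perform the following round for $i=0,\dots,k$.

For every $\lambda_0\in\Lambda_0$ and $\mu\in\Lambda_i$, let $\nu$ agree with $\lambda_0$ where $\lambda_0$ is defined, and with $\mu$ elsewhere. Form two extensions of $\nu$. In the first, each unlabeled vertex of a level-$\ell$ path copies the label of the nearest labeled vertex above it on that path, if there is one. In the second, it copies from below. Let $\Pi_i$ consist of $\Lambda_i$ and the filtered copies of all these extensions. Let $\Lambda_{i+1}$ be the union of $\Label_{k-1}(G\setminus E_\ell,\pi)$ over $\pi\in\Pi_i$.

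Return all the families $\Lambda_i$, over all levels. The time and size bounds follow as for $\Grow_k$.

\emph{Proof of $(*)$.} Let $F_T$ be the set of edges of $T$ that enter $X$. An unshadowed vertex of $T$ in $X$ has its root in $X$, so it receives label $b$. A shadowed vertex receives the same label as the head of an edge of $F_T$. Hence at most $k$ other labels occur on $X$, and some pure $\lambda_0\in\Lambda_0$ labels all unshadowed vertices of $T$ in $X$. If $F_T=\emptyset$ we are done.

Otherwise let $\ell$ be the critical level. For each segment $Q$, the set $Q\cap X$ is a prefix of $Q$, since no edge of $Q$ enters $X$. Consider the extensions built from $\lambda_0$ and a pure $\mu\in\Lambda_i$. Here $\nu$ is pure. By Lemma~\ref{lem:segments}(b), every newly labeled vertex of $X$ is in some $Q\cap X$. It copies either $b$ from within $Q\cap X$, or the nearest label beyond one end of $Q\cap X$. So each extension has at most $k$ labels other than $b$ on $X$. Moreover, if $\mu$ labels a vertex of $Q\cap X$, then each vertex of $Q\cap X$ has label $b$ in one of the two extensions. Therefore $Q\cap X\subseteq[\Pi_i]$ whenever $Q$ meets $[\Lambda_i]$.

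Let $W_i$ be the set reachable from $[\Pi_i]$ in $G[X]\setminus E_\ell$. By Lemma~\ref{lem:segments}(a) and induction, $[\Lambda_i]\subseteq W_i\subseteq[\Lambda_{i+1}]$. For some $i\le k$, the sets $[\Lambda_i]$ and $[\Lambda_{i+1}]$ meet the same segments. Then $W_i$ contains $Q\cap X$ for every segment $Q$ that it meets. Now take a path in $G[X]$ that starts in $[\{\lambda\}]$. After its last vertex in $[\Lambda_0]$, all its vertices are shadowed. By Lemma~\ref{lem:segments}(c), from that point on it uses only edges outside $E_\ell$ and edges of segments. So it ends in $W_i$.
\end{proof}

\subsection{Well-linked terminals}

Call a vertex set $\Gamma$ \emph{$q$-linked} in a digraph if every set $X$ entered by at most $k$ edges satisfies $|\Gamma\cap X|\le q$ or $|\Gamma\setminus X|\le q$. We find such sets with the cut-matching game of Khandekar, Rao and Vazirani~\cite{KRV}, in the directed form due to Louis~\cite{Louis}. We recall the argument in the form that we need.

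Let $N\le n$ be even. In round $j$ we choose a bisection of an $N$-element set, and an adversary answers with a permutation $\pi_j$ that exchanges the two halves. The associated \emph{walk}, in its $j$th step, stays at its current position $x$ or moves to $\pi_j(x)$, each with probability $1/2$.

\begin{lemma}[\cite{KRV,Louis}]\label{lem:krv}
The bisections can be chosen in $\tO(N)$ time so that, with high probability, after $h=\bigo(\log^2n)$ rounds the walk from any $x$ ends at any $y$ with probability at least $1/(2N)$.
\end{lemma}
\begin{proof}
Let $p_y$ be the vector whose $x$th entry is the probability that the walk from $x$ is currently at $y$, minus $1/N$. Let $\Phi=\sum_y\|p_y\|^2$, initially at most $N$. A round with permutation $\pi$ decreases $\Phi$ by $\frac14\sum_y\|p_y-p_{\pi(y)}\|^2$. Draw a random sign vector $g$, compute $u_y=\langle p_y,g\rangle$ by replaying the earlier rounds on $g$, and bisect at the median $\eta$ of these numbers. They have mean zero, so
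\[
\sum_y(u_y-u_{\pi(y)})^2\ge\sum_y(u_y-\eta)^2\ge\sum_yu_y^2 .
\]
The last sum has mean $\Phi$ and second moment at most $3\Phi^2$, so it is at least $\Phi/2$ with constant probability. By Hoeffding's inequality, with high probability $(u_x-u_y)^2\le\bigo(\log n)\|p_x-p_y\|^2$ for all $x,y$. Thus each round, with constant probability, removes an $\Omega(1/\log n)$ fraction of $\Phi$. After $\bigo(\log^2n)$ rounds, $\Phi\le1/(4N^2)$ with high probability.
\end{proof}

\begin{lemma}\label{lem:linked}
There is $q=\tO(1)$ such that, given $B\subseteq V$, we can compute with high probability a partition of $V$ into \emph{pieces} and a set $B'\subseteq V$ with $|B'|\le|B|/2$ such that:
\begin{enumerate}[(a)]
\item every strongly connected subgraph of $G$ that avoids $B'$ lies in one piece;
\item for every piece $P$, the set $(B\cap P)\setminus B'$ is $q$-linked in $G[P]$.
\end{enumerate}
The cost is $\tO(m)$ time plus $\tO(1)$ maximum flow computations on $\bigo(n)$ vertices and $\bigo(m)$ edges.
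\end{lemma}
\begin{proof}
Let $\varepsilon=1/(64h)$, let $\kappa$ be an integer that is a sufficiently large multiple of $\varepsilon^{-1}\log n$, and let $q=8k\kappa h+1$. Call the vertices of $B$ terminals. Start with the single piece $V$. A piece with at most $q$ terminals is final.

In any other piece $P$, set aside one terminal if their number is odd, and play the game on the remaining $N$ terminals. For a bisection $(S,S')$, compute an integral maximum flow in $G[P]$ with supply $1$ at each vertex of $S$, demand $1$ at each vertex of $S'$, and edge capacities $\kappa$. Do the same from $S'$ to $S$.

Suppose that one flow has value less than $N/2-\varepsilon N$. A minimum cut then splits $P$ into $P_1$ and $P_2$, each with more than $\varepsilon N$ terminals, with at most $N/\kappa$ edges from $P_1$ to $P_2$. Add the tails of these edges to $B'$ and recurse on $P_1$ and $P_2$. This ensures (a). The recursion has depth $\bigo(\varepsilon^{-1}\log n)$, so at most $|B|/4$ tails are added in total.

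Otherwise, decompose both flows into paths. Their endpoints define a partial permutation, which we complete by at most $2\varepsilon N$ \emph{fake} moves. If all $h$ rounds go this way, $P$ is final. Start one unit of mass at each terminal and let it follow the walk. Every terminal always holds one unit, so each move carries mass $1/2$. The trajectories that use a fake move thus have total mass at most $h\varepsilon N$. Call a terminal \emph{bad} if such trajectories account for more than $1/8$ of the mass that starts there, or of the mass that ends there. Add the bad terminals to $B'$. There are at most $16h\varepsilon N=N/4$ of them, so $|B'|\le|B|/2$ overall.

To prove (b), let $X\subseteq P$ be entered by at most $k$ edges of $G[P]$. In each round, at most $2k\kappa$ flow paths use these edges. So the trajectories that go from outside $X$ into $X$ without fake moves have total mass at most $k\kappa h$. If $X$ contains at least $N/2$ of the terminals, then by Lemma~\ref{lem:krv} each terminal outside $X$ that is not bad starts at least $1/4-1/8$ of this mass. Otherwise, each terminal in $X$ that is not bad receives at least that much. In both cases one side has at most $8k\kappa h$ such terminals, plus the one set aside.

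The pieces at one depth of the recursion are disjoint, so their flows can be computed together.
\end{proof}

\subsection{Covering the strongly connected components}

\begin{definition}
A \emph{cover} of $G$ is a collection of vertex sets $C$, called \emph{cells}, each with a \emph{center} $c\in C$, with the following property. For every set $F$ of at most $k$ edges and every SCC $K$ of $G\setminus F$, some cell satisfies $c\in K\subseteq C$.
\end{definition}

\begin{lemma}\label{lem:cover}
With high probability, a cover in which every vertex lies in $\tO(1)$ cells can be computed in $\min\{m^{1+o(1)},\tO(m+n^{3/2})\}$ time.
\end{lemma}
\begin{proof}
Let $B_0=V$, and obtain $B_{i+1}$ from $B_i$ by Lemma~\ref{lem:linked}, until the set is empty. This takes $\bigo(\log n)$ stages. A maximum flow with polynomially bounded integer capacities can be found in $m^{1+o(1)}$ time~\cite{CKL} or in $\tO(m+n^{3/2})$ time~\cite{BLL}.

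For each piece $P$ of stage $i$, let $\Gamma=(B_i\cap P)\setminus B_{i+1}$. Apply Lemma~\ref{lem:lists} with terminals $\Gamma$ to $G[P]$ and to its reverse, obtaining lists $L$ and $L'$. Fix $\Gamma_0\subseteq\Gamma$ of size $\min\{|\Gamma|,2q+1\}$. Each $c\in\Gamma$ is the center of the cell
\[
\{c\}\cup\{v\in P: c\in\Gamma_0\cup L(v)\cup L'(v)\}.
\]
Clearly each vertex lies in $\tO(1)$ cells.

Let $K$ be an SCC of $G\setminus F$, and let $i$ be largest with $K\cap B_i\ne\emptyset$. Then $K$ lies in a piece $P$ of stage $i$ and meets its set $\Gamma$. Let $X=\In_{G[P]}(K,F)$ and $Y=\Out_{G[P]}(K,F)$, so that $K=X\cap Y$. In $G[P]$, at most $k$ edges enter $X$ and at most $k$ leave $Y$. If $|X\cap\Gamma|\le q$, then any $c\in K\cap\Gamma$ belongs to $L(v)$ for all $v\in K$, and its cell contains $K$. The case $|Y\cap\Gamma|\le q$ is symmetric. Otherwise, since $\Gamma$ is $q$-linked, each of $X$ and $Y$ misses at most $q$ vertices of $\Gamma$. Then $K$ contains a vertex of $\Gamma_0$, whose cell is $P$.
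\end{proof}

For each cell $C$ with center $c$, apply Theorem~\ref{thm:one} with source $c$ to $G[C]$ and to its reverse. Let $H_0$ be the union of the resulting edge sets, in their original directions. Since every vertex and edge lies in $\tO(1)$ cells, $H_0$ has $\tO(n)$ edges and takes $\tO(m)$ time to build. For every $F$ with $|F|\le k$, it has the following property:
\begin{equation}\label{eq:cell}
\text{if $c$ reaches $v$, or $v$ reaches $c$, in $G[C]\setminus F$, then the same holds in $H_0\setminus F$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Let $K$ be an SCC of $G\setminus F$, and take a cell with $c\in K\subseteq C$. By~\eqref{eq:cell}, every vertex of $K$ is strongly connected to $c$ in $H_0\setminus F$.
\end{proof}

\section{Preservers for all sources}\label{sec:all}

We compute the cover and $H_0$ once, in $\tO(n^2)$ time. All preservers will contain $H_0$.

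\subsection{Reduction to local choices}

For a cell $C$ and a vertex $v\in C$, the edges that enter $v$ from outside $C$ form an \emph{in-bundle}. The edges from $v$ to vertices outside $C$ form an \emph{out-bundle}. There are $\tO(n)$ bundles, of total size $\tO(m)$.

\begin{lemma}\label{lem:glue}
Let $A\subseteq V$, let $|F|\le k$, and let $H_0\subseteq H\subseteq G$.
\begin{enumerate}[(a)]
\item Call an edge \emph{live} if it is not in $F$ and its tail is in $\Out_G(A,F)$. If $H$ contains a live edge of every in-bundle that has one, then $\Out_H(A,F)=\Out_G(A,F)$.
\item Call an edge \emph{useful} if it is not in $F$ and its head is in $\In_G(A,F)$. If $H$ contains a useful edge of every out-bundle that has one, then $\In_H(A,F)=\In_G(A,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry it suffices to prove (a). We show, by induction along a topological order, that every SCC $K$ of $G\setminus F$ inside $\Out_G(A,F)$ is inside $\Out_H(A,F)$. Take a cell with $c\in K\subseteq C$. By~\eqref{eq:cell}, it suffices to reach $c$.

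Take a path from $A$ to $c$ in $G\setminus F$. If it stays in $C$, then~\eqref{eq:cell} applies. Otherwise let $(u,v)$ be its last edge that enters $C$. By~\eqref{eq:cell}, $v$ reaches $c$ in $H_0\setminus F$. The edge $(u,v)$ is live, so $H$ has a live edge $(u',v)$ with $u'\notin C$. The vertex $u'$ reaches $K$ in $G\setminus F$ but is not in $K$. So it lies in an earlier SCC, and $u'\in\Out_H(A,F)$ by induction.
\end{proof}

For every in-bundle and every $j=1,\dots,\lceil\log_2n\rceil+1$, draw $\Theta(\log n)$ \emph{samples}, each of which keeps every edge of the bundle independently with probability $2^{-j}$. Fix $A=\{s\}$, a set $F$, and an in-bundle with $x\ge1$ live edges. For a rate between $1/(4x)$ and $1/(2x)$, a sample has exactly one live edge and no edge of $F$ with probability at least $2^{-k-3}$. There are $n^{\bigo(k)}$ choices of $s$, $F$ and the bundle. So, with high probability, each choice has such a sample.

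Let $U_S$ be the set of tails of a sample $S$. For the sample just described, exactly one vertex of $U_S$ is reachable from $s$ in $G\setminus F$, namely the tail of the live edge. It thus remains to prove the following.

\begin{lemma}\label{lem:isolate}
Given $\tO(n)$ sets $U\subseteq V$, we can compute in $\tO(n^\omega)$ time lists $L_U(s)\subseteq U$ of size $\tO(1)$, for all $U$ and all $s\in V$, such that the following holds with high probability. Whenever $|F|\le k$ and $\Out_G(\{s\},F)\cap U=\{u\}$, we have $u\in L_U(s)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:all}, assuming Lemma~\ref{lem:isolate}]
Let $H_s$ consist of $H_0$ and, for every sample $S$, the edges of $S$ whose tails are in $L_{U_S}(s)$. It has $\tO(n)$ edges, and it is a $k$-preserver for $s$ by Lemma~\ref{lem:glue}(a).
\end{proof}

\subsection{Algebraic approach}

For each given set $U$, add to $G$ a sink $t_U$ with an edge from every vertex of $U$. The resulting graph $G^+$ has $\tO(n)$ vertices. A set $Z$ of edges is \emph{routable to $t$} if there are $|Z|$ edge-disjoint trails to $t$, one starting with each edge of $Z$. By Menger's theorem in the line graph, $Z$ is not routable exactly when fewer than $|Z|$ edges meet all trails to $t$ that start with an edge of $Z$.

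Let $r=k+1$, and let $\mathbb F$ be a prime field of sufficiently large size $n^{\Theta(r)}$. For each edge $e=(u,v)$ of $G^+$, draw random column vectors $x_e,y_e\in\mathbb F^r$. Let $M$ be the matrix with $r\times r$ blocks, indexed by pairs of vertices, whose block $(u,v)$ is $x_ey_e^{\top}$ for each edge $e=(u,v)$ and zero otherwise. Compute $M^*=(I-M)^{-1}$ in $\tO(n^\omega)$ time. For a sink $t$ and an edge $e=(u,v)$, define
\[
z_e^t=y_e^{\top}M^*[v,t]\in\mathbb F^r .
\]
Any one of these vectors can now be evaluated in $\tO(1)$ time. The next lemma is a variant of the rank characterizations in~\cite{CLL,AJ}.

\begin{lemma}\label{lem:rank}
With high probability, $I-M$ is invertible and the following holds for all sinks $t=t_U$ and all sets $Z$ of at most $r$ edges. The vectors $z_e^t$, $e\in Z$, are linearly independent if and only if $Z$ is routable to $t$.
\end{lemma}
\begin{proof}
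We use a classical fact~\cite{Mason}. Let $A$ be the adjacency matrix of a digraph, with distinct indeterminates on the edges. Then the submatrix of $(I-A)^{-1}$ with rows $Z$ and columns $W$ has rank equal to the maximum number of vertex-disjoint paths from $Z$ to $W$.

Build a graph with $r$ copies of each vertex of $G^+$ and one node for each edge $e=(u,v)$. Join the copies of $u$ to $e$ with weights $x_e$, and join $e$ to the copies of $v$ with weights $y_e$. Eliminating the edge nodes shows that $\det(I-A)=\det(I-M)$, and that $z_e^t$ is the row of $e$ in $(I-A)^{-1}$, restricted to the copies of $t$. Vertex-disjoint paths from $Z$ to the copies of $t$ give edge-disjoint trails in $G^+$. Conversely, $|Z|\le r$ edge-disjoint trails give such paths, if the $i$th trail uses the $i$th copy of each vertex.

This proves the claim for indeterminate weights. Every minor is a ratio of polynomials of degree $n^{\bigo(1)}$, and there are $n^{\bigo(r)}$ choices of $t$ and $Z$. The Schwartz--Zippel lemma and a union bound finish the proof.
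\end{proof}

We extract bases by sampling, as is done for witnesses of Boolean matrix products~\cite{Seidel}.

\begin{lemma}\label{lem:basis}
In $\tO(n^\omega)$ time we can find with high probability, for every out-bundle $O$ and every sink $t$, at most $r$ edges of $O$ whose vectors span $\{z_e^t:e\in O\}$.
\end{lemma}
\begin{proof}
Give the edges distinct identifiers $\mathrm{id}(e)\in\mathbb F$. For each out-bundle $O$, each of $r$ phases, and each rate $2^{-j}$ with $0\le j\le\lceil\log_2n\rceil+1$, draw $\Theta(\log n)$ random subsets $O'\subseteq O$. For every $O'$ and $t$, compute
\[
\alpha=\sum_{e\in O'}z_e^t\qquad\text{and}\qquad\beta=\sum_{e\in O'}\mathrm{id}(e)\,z_e^t .
\]
Each sum is the product of a row vector that does not depend on $t$ with the block column $t$ of $M^*$. There are $\tO(n)$ such rows, so one matrix product gives all the sums.

Fix $O$ and $t$, and let $W$ be the span of the vectors chosen so far. In each phase, take a basis of the linear functionals that vanish on $W$. For each such functional $\varphi$ and each subset of this phase with $\varphi(\alpha)\ne0$, test whether $\varphi(\beta)/\varphi(\alpha)$ identifies an edge $e\in O$ with $z_e^t\notin W$. If so, choose $e$ and end the phase.

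If $W$ is not yet the whole span, some $\varphi$ is nonzero on the vectors of a nonempty set of edges of $O$. The subsets of this phase are independent of $W$. So with high probability one of them contains exactly one of these edges, and the test succeeds. The time is $\tO(1)$ for each of the $\tO(n^2)$ pairs $(O,t)$.
\end{proof}

\subsection{From bases to lists}

For each $U$, let $G_U\subseteq G$ consist of $H_0$ and the edges chosen in Lemma~\ref{lem:basis} for the sink $t_U$. It has $\tO(n)$ edges. We do not claim that $G_U$ preserves reachability to $U$ under all failures. The following weaker property is enough.

\begin{lemma}\label{lem:closest}
Suppose that $|F|\le k$ and $\Out_G(\{s\},F)\cap U=\{u\}$. Then there is a set $X\subseteq V$, left by at most $k$ edges of $G$ and with $|X\cap U|\le k+1$, such that $s$ reaches $u$ in $G_U[X]$.
\end{lemma}
\begin{proof}
Work in $G$ together with the single sink $t=t_U$, and let $e=(u,t)$. At most $k+1$ edges leave $X_0=\Out_G(\{s\},F)$. Among the sets $X$ with $X_0\subseteq X\subseteq V$, choose one with the fewest leaving edges, and subject to that a largest one. Let $D$ be its set of leaving edges. Then $e\in D$ and $|D|\le k+1$, which gives the two bounds on $X$. Let $D'=D\setminus\{e\}$.

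Call an edge $f$ of $G$ useful if $f\notin D'$ and its head reaches $t$ without using $D'$. This is the notion of Lemma~\ref{lem:glue}(b), for the failures $D'\cap E$ and the set $A=\{w\in U:(w,t)\notin D'\}$.

We claim that $D'\cup\{f\}$ is routable to $t$ whenever $f$ is useful. If not, some set $J$ with $|J|\le|D'|$ meets all trails to $t$ that start in $D'\cup\{f\}$. Let $X'$ be the set reachable from $X$ without using $J\cup\{e\}$. Every path from $X$ to $t$ has a suffix that starts with an edge of $D$, so $t\notin X'$. All edges leaving $X'$ are in $J\cup\{e\}$, which has at most $|D|$ elements. The choice of $X$ forces $X'=X$ and $J\cup\{e\}=D$. Hence $J=D'$, contradicting the usefulness of $f$.

Consider an out-bundle with a useful edge $f$. By the claim and Lemma~\ref{lem:rank}, the vectors of $D'$ are independent and their span does not contain $z_f^t$. If an edge $g$ of the bundle is not useful, then either $g\in D'$ or $D'\cup\{g\}$ is not routable, so $z_g^t$ does lie in that span. Every spanning subset of the bundle therefore contains a useful edge.

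Thus Lemma~\ref{lem:glue}(b) applies to $G_U$. The vertex $s$ reaches $u\in A$ inside $X_0$, and so without using $D'$. Hence there is a path from $s$ to $t$ that avoids $D'$ and has all edges but the last in $G_U$. This path can leave $X$ only through $e$. Up to that point it is a path from $s$ to $u$ in $G_U[X]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolate}]
For each $U$, apply Lemma~\ref{lem:lists} to the reverse of $G_U$, with terminals $U$ and $q=k+1$. Let $L_U(s)$ be the list of $s$. These lists are correct by Lemma~\ref{lem:closest}. Each application takes $\tO(n)$ time, for a total of $\tO(n^2)$.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Given the graphs $H_s$, one search in each yields the transitive closure of $G$ in $\tO(n^2)$ further time. Transitive closure is as hard as Boolean matrix multiplication~\cite{FM}. Hence a polynomial improvement of Theorem~\ref{thm:all}, for any $k\ge0$, would give a polynomially faster algorithm for Boolean matrix multiplication. The running times of Theorems~\ref{thm:one} and~\ref{thm:sc} exceed the input size by a polylogarithmic and a subpolynomial factor, respectively.

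\section{Extension to vertex failures}\label{sec:vertex}

We use the usual splitting reduction. Turn each vertex $v$ into an edge $(v^-,v^+)$, and each edge $(u,v)$ into $(u^+,v^-)$. A set of $k$ failed vertices and edges of $G$ becomes a set of $k$ failed edges. Surviving paths from $u$ to $v$ correspond to surviving paths from $u^-$ to $v^+$. If distinct vertices $u$ and $v$ remain strongly connected, then so do all of $u^-,u^+,v^-,v^+$. So we compute the preserver in the split graph, with source $s^-$ where there is a source, and keep those edges of $G$ whose images it contains. The split graph has $2n$ vertices and $m+n$ edges, so all three theorems extend with the same bounds.

\section{An application: reporting avoiding paths}\label{sec:app}

We first answer the question of~\cite{GGIPU}, up to polylogarithmic factors and the use of randomness.

\begin{corollary}
After $\tO(n^\omega)$ preprocessing, with high probability the following holds for all vertices $s,v$ and every edge or vertex $x$. We can decide in constant time whether some path from $s$ to $v$ avoids $x$, and report such a path in time proportional to its length.
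\end{corollary}
\begin{proof}
Take the preservers $H_s$ for $k=1$ and subdivide their edges, so that $x$ is a vertex. Georgiadis and Tarjan~\cite{GT} compute in linear time two trees rooted at $s$ and spanning the vertices reachable from $s$, such that the two tree paths to any $v$ share only vertices that lie on every path from $s$ to $v$. Doing this for all $H_s$ takes $\tO(n^2)$ time. If some path avoids $x$, then one of the two tree paths does. Preorder and postorder numbers tell us which one, and parent pointers trace it.
\end{proof}

\begin{corollary}
Fix $k$ and $c$. After $\tO(n^\omega)$ preprocessing, with high probability all queries of the following form can be answered in $\tO(n)$ time. Given $s\neq v$ and at most $k$ failures $F$, report $c$ edge-disjoint paths from $s$ to $v$ in $G\setminus F$. If there are fewer, report a maximum set of such paths and a minimum cut.
\end{corollary}
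\begin{proof}
Use $(k+c-1)$-preservers. A set of fewer than $c$ edges separates $s$ from $v$ in $H_s\setminus F$ only if it does so in $G\setminus F$. So it suffices to run at most $c$ augmenting path searches in $H_s\setminus F$.
\end{proof}

Finally, by Theorem~\ref{thm:sc}, $m^{1+o(1)}$ preprocessing and $\tO(n)$ space suffice to list all SCCs of $G\setminus F$ in $\tO(n)$ time, for any $k$ failures $F$.

\section{Concluding remarks}

For every fixed number of failures, sparse preservers can be found in essentially the time of one graph search for one source, and of one transitive closure for all sources. Three questions remain. Can the optimal size $\bigo(2^kn)$ be reached within these time bounds? Can the overhead be reduced to $2^{\bigo(k)}\log^{\bigo(1)}n$? And for $k\ge2$, can avoiding paths be reported in time proportional to their length after $\tO(n^\omega)$ preprocessing?

\end{document}
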